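\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{On the Low Distortion Metric Ramsey Bound in $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bartal, Linial, Mendel and Naor showed that there are $n$-point metric
spaces in which only subspaces of size $O(\log n)$ embed into $\ell_p$ with a
given distortion below $\min\{2,2^{2/p}\}$. This note gives a short proof of
their theorem, including its quantitative bounds, from the inequalities of
Hoeffding and Minkowski. A single argument covers every $1\le p<\infty$. It
reaches every distortion $2-\delta$, and for fixed $p$ the coefficient of
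$\log n$ is polynomial, rather than exponential, in $1/\delta$.
\end{abstract}

\section{Introduction}

The metric Ramsey problem asks how much of an arbitrary finite metric space
can be represented faithfully in a given normed space. We say that a finite
metric space $(M,d)$ \emph{$\alpha$-embeds} into $\ell_p$, where
$\alpha\ge1$, if some map $f:M\to\ell_p$ satisfies
\[
d(x,y)\le\|f(x)-f(y)\|_p\le\alpha\, d(x,y)\qquad(x,y\in M).
\]
Throughout, $n\ge2$ and logarithms are natural.

\begin{definition}[Metric Ramsey function]
$R_p(\alpha,n)$ is the minimum, over all $n$-point metric spaces, of the size
of a largest subspace that $\alpha$-embeds into $\ell_p$.
\end{definition}

Bourgain, Figiel and Milman~\cite{bfm} proved that
$R_2(\alpha,n)\ge c(\alpha)\log n$ for all $\alpha>1$. Bartal, Linial, Mendel
and Naor~\cite{blmn0} found that this order of growth is correct for
$\alpha<2$, whereas for $\alpha>2$ the growth is a power of $n$. The lower
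bounds carry over to every $\ell_p$. The upper bound was extended in the main
theorem of~\cite{blmn}:

\begin{theorem}[\cite{blmn}]\label{thm:blmn}
For some absolute constant $c$ and all $0<\delta<1$:
\begin{enumerate}
\item If $1\le p<2$, then $R_p(2-\delta,n)\le e^{c/\delta^2}\log n$.
\item If $2<p<\infty$, then
$R_p(2^{2/p}-\delta,n)\le e^{c/(p^2\delta^2)}\log n$.
\end{enumerate}
\end{theorem}

The proof in~\cite{blmn} has two stages. A packing built from lines over a
finite field shows that every large vertex set of a random graph contains an
induced $K_{k,k}$. The distortion of $K_{k,k}$ is then bounded below, using the
Hilbertian embedding of $(\ell_p,\|x-y\|_p^{p/2})$ when $p\le2$ and complex
interpolation when $p>2$. Naor and Oleszkiewicz~\cite{no} generalized the
inequality behind the second stage, also by interpolation. Charikar and
Karagiozova~\cite{ck} showed that the transition occurs at $2$ for $p>2$ as
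well, through an analysis of embeddings of random $\{1,2\}$ metrics.

We dispense with both stages and prove the following stronger statement
directly.

\begin{theorem}\label{thm:main}
For some absolute constant $C$:
\begin{enumerate}
\item If $1\le p<\infty$ and $0<\delta<1$, then
$R_p(2-\delta,n)\le(500/\delta)^{2p+2}\log n$.
\item If $20\le p<\infty$, then $R_p(2^{2/p},n)\le C\log n$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:blmn} follows at once. For $p\le20$, both distortions in it
are at most $2-\delta$, and $(500/\delta)^{42}\le e^{c/(20\delta)^2}$ for a
suitable $c$. For $p>20$, the distortion $2^{2/p}-\delta$ is at least $1$ only
when $\delta\le2/p$, and then $e^{c/(p^2\delta^2)}\ge e^{c/4}\ge C$ if $c$ is
large enough.

The location of the transition for $p>2$ is due to~\cite{ck}, which is the
closest precursor of our approach. We did not have the text of that paper at
hand, and some steps below may have counterparts in it. The use of random
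$\{1,2\}$ metrics comes from~\cite{bfm}, following Erd\H{o}s~\cite{erdos}. Our
union bound over orderings is the one that Erd\H{o}s and Moon~\cite{em} used
for tournaments. Separating the large values of a function from the rest is a
classical device in $L_p$, as in Kadec and Pe{\l}czy\'nski~\cite{kp} and Brezis
and Lieb~\cite{bl}. None of these results is assumed in the proof.

\section{The Logarithmic Bound For $\alpha<2$}

Give each pair of points a random sign, and let its distance be $2$ or $1$
according as the sign is $+$ or $-$. Under an embedding with distortion below
$2$, the positive pairs are all longer than the negative ones, so the signed
sum of the $p$-th powers of the distances is large. We show, one coordinate at
a time, that in $\ell_p$ this sum nearly cancels.

A \emph{sign matrix} is a symmetric $n\times n$ matrix $(\eps_{ij})$ with zero
diagonal and all other entries $\pm1$. Put
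\[
\Delta(m)=6\sqrt{m^3\log n}.
\]

\begin{definition}
A sign matrix is \emph{balanced} if for every $S\subseteq\{1,\dots,n\}$ and
all real numbers $u_i,v_i$ $(i\in S)$,
\begin{equation}\label{eq:balanced}
\Bigl|\sum_{i,j\in S:\ u_i>v_j}\eps_{ij}\Bigr|\le\Delta(|S|).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:exist}
Balanced sign matrices exist for every $n\ge2$.
\end{proposition}

\begin{proof}
Choose the signs $\eps_{ij}$, $i<j$, independently and uniformly. Let $|S|=m$.
Only the relative order of the $u_i$ and $v_j$ matters, so we may take them in
$\{1,\dots,2m\}$. Thus there are at most $n^m(2m)^{2m}\le n^{5m}$ sums to
consider for each $m$. Each is a combination of $\binom m2$ independent signs
with coefficients in $\{0,1,2\}$. By Hoeffding's inequality, it violates
\eqref{eq:balanced} with probability at most
$2e^{-\Delta(m)^2/(4m^2)}=2n^{-9m}$. Finally, $\sum_{m\ge1}2n^{-4m}<1$.
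\end{proof}

Fix a balanced matrix from now on. The cancellation we need is the following.

\begin{proposition}\label{prop:cancel}
Let $1\le p<\infty$, $0<s\le1$ and $|S|=m$. If $x_i\in\ell_p$ and
$\|x_i\|_p\le\alpha$ for all $i\in S$, then
\[
\sum_{i,j\in S}\eps_{ij}\|x_i-x_j\|_p^p\le
\alpha^p\Bigl[3(2/s)^p\Delta(m)+4\bigl((1+s)^p-1\bigr)m^2\Bigr].
\]
\end{proposition}

We first show how it yields the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $i\ne j$ let $d(i,j)=2$ if $\eps_{ij}=1$, and $d(i,j)=1$ otherwise. This
is a metric on $\{1,\dots,n\}$. Let $N_\pm(S)$ count the ordered pairs in $S$
with sign $\pm1$. If $|S|=m$, then $N_+(S)+N_-(S)=m(m-1)$, and
\eqref{eq:balanced} with $u\equiv1$, $v\equiv0$ gives
$|N_+(S)-N_-(S)|\le\Delta(m)$. Hence
\begin{equation}\label{eq:density}
N_-(S)\ge m^2/3\qquad\text{whenever } m\ge400\log n.
\end{equation}

Let $1\le\alpha<2$, and let $0<s\le1$ satisfy
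\begin{equation}\label{eq:s}
(1+s)^p-1\le\tfrac1{24}\bigl((2/\alpha)^p-1\bigr).
\end{equation}
We claim that every set $T$ admitting an $\alpha$-embedding $f:T\to\ell_p$ has
\begin{equation}\label{eq:size}
|T|\le\Bigl(\frac{500\,(\alpha/s)^p}{2-\alpha}\Bigr)^2\log n.
\end{equation}
We may assume that $|T|\ge1200\log n$. By \eqref{eq:density} there is a point
$w\in T$ for which $S=\{i\in T:d(i,w)=1\}$ has size $m\ge|T|/3$. The vectors
$x_i=f(i)-f(w)$, $i\in S$, have norm at most $\alpha$. Applying
\eqref{eq:density} again, this time to $S$,
\[
\sum_{i,j\in S}\eps_{ij}\|x_i-x_j\|_p^p\ge2^pN_+(S)-\alpha^pN_-(S)
\ge\tfrac13(2^p-\alpha^p)m^2-2^p\Delta(m).
\]
By Proposition~\ref{prop:cancel} and \eqref{eq:s}, the same sum is at most
$3(2\alpha/s)^p\Delta(m)+\frac16(2^p-\alpha^p)m^2$. Therefore
\[
\frac{2-\alpha}{12}\le\frac{1-(\alpha/2)^p}{6}
\le4(\alpha/s)^p\frac{\Delta(m)}{m^2}
=24(\alpha/s)^p\sqrt{\frac{\log n}{m}}.
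\]
Since $|T|\le3m$ and $3\cdot288^2<500^2$, this proves \eqref{eq:size}.

For part 1, take $\alpha=2-\delta$ and $s=\frac1{24}(2/\alpha-1)$. Then
\eqref{eq:s} holds because $t\mapsto(1+t)^p-1$ is convex and vanishes at $0$.
Now use $\alpha/s\le96/\delta$ in \eqref{eq:size}.

For part 2, take $\alpha=2^{2/p}$ and $s=1-10/p$. Then \eqref{eq:s} holds
because $(1+s)^p\le e^{-5}2^p\le\frac1{24}(2/\alpha)^p$. Now use
$(\alpha/s)^p\le4e^{20}$ and $2-\alpha\ge0.9$ in \eqref{eq:size}.
\end{proof}

It remains to prove Proposition~\ref{prop:cancel}. Write $t_+=\max\{t,0\}$.
Since $(u_i-v_j)_+^p$ is the length of $\{r>0:u_i>v_j+r^{1/p}\}$, integrating
\eqref{eq:balanced} over $r$ gives
\begin{equation}\label{eq:weighted}
\Bigl|\sum_{i,j\in S}\eps_{ij}(u_i-v_j)_+^p\Bigr|
\le\Delta(|S|)\max_{i,j\in S}(u_i-v_j)_+^p.
\end{equation}
This deals with any coordinate whose entries are not much larger than their
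average size. An unusually large entry is almost equally far from most other
entries, so its contribution is close to a term that depends on one index only.

\begin{lemma}\label{lem:line}
Let $p,s,S,m$ be as in Proposition~\ref{prop:cancel}. Let $a_i$ $(i\in S)$ be
real numbers, and put $\sigma=(\frac1m\sum_i|a_i|^p)^{1/p}$. There are numbers
$0\le h_i\le|a_i|^p$ such that
\[
\sum_{i,j\in S}\eps_{ij}\bigl(|a_i-a_j|^p-h_i-h_j\bigr)\le
\sigma^p\Bigl[2(2/s)^p\Delta(m)+4\bigl((1+s)^p-1\bigr)m^2\Bigr].
\]
\end{lemma}

\begin{proof}
Let $A=\{i\in S:|a_i|\le\sigma/s\}$. Set $h_i=0$ for $i\in A$ and
$h_i=|a_i|^p$ otherwise, and write $D_{ij}=|a_i-a_j|^p-h_i-h_j$. By symmetry
and \eqref{eq:weighted},
\[
\sum_{i,j\in A}\eps_{ij}D_{ij}=2\sum_{i,j\in A}\eps_{ij}(a_i-a_j)_+^p
\le2(2\sigma/s)^p\Delta(m).
\]

For $i\notin A$ and $j\in S$, put $E_{ij}=(|a_i|+|a_j|)^p-|a_i|^p$. The two
numbers $|a_i\pm a_j|^p-|a_i|^p$ are at most $E_{ij}$, and by convexity their
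sum is nonnegative. So both have absolute value at most $E_{ij}$. Also
$0\le h_j\le|a_j|^p\le E_{ij}$, and hence $|D_{ij}|\le2E_{ij}$. By Minkowski's
inequality and $\sigma<s|a_i|$,
\[
\frac1m\sum_{j\in S}E_{ij}\le(|a_i|+\sigma)^p-|a_i|^p
\le\bigl((1+s)^p-1\bigr)|a_i|^p.
\]
Thus the pairs outside $A\times A$ contribute at most
\[
2\sum_{i\notin A}\sum_{j\in S}|D_{ij}|
\le4\bigl((1+s)^p-1\bigr)m^2\sigma^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cancel}]
Apply Lemma~\ref{lem:line} to the $k$-th coordinates of the $x_i$, obtaining
$\sigma(k)$ and $h_i(k)$. Then
\[
\sum_k\sigma(k)^p=\frac1m\sum_{i\in S}\|x_i\|_p^p\le\alpha^p
\qquad\text{and}\qquad
H_i:=\sum_kh_i(k)\le\|x_i\|_p^p\le\alpha^p.
\]
Summing the lemma over $k$ gives
\[
\sum_{i,j\in S}\eps_{ij}\|x_i-x_j\|_p^p\le2\sum_{i,j\in S}\eps_{ij}H_i
+\alpha^p\Bigl[2(2/s)^p\Delta(m)+4\bigl((1+s)^p-1\bigr)m^2\Bigr].
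\]
By \eqref{eq:weighted} with $u_i=H_i^{1/p}$ and $v\equiv0$, the first term on
the right is at most $2\alpha^p\Delta(m)\le(2/s)^p\alpha^p\Delta(m)$.
\end{proof}

\paragraph{Remark:} The metric space above depends only on $n$, so it serves
all $p$ and $\alpha$ simultaneously. The proof is unchanged in $L_p(\mu)$, with
an integral in place of the sum over coordinates. Passing to the neighbors of
$w$ places the vectors in a ball of radius $\alpha$ instead of $2\alpha$. This
is what keeps the constant in part 2 of Theorem~\ref{thm:main} independent
of $p$.

\begin{thebibliography}{9}

\bibitem{blmn0}
Y.~Bartal, N.~Linial, M.~Mendel and A.~Naor.
On metric Ramsey-type phenomena.
\emph{Ann. of Math.} 162 (2005), 643--709.

\bibitem{blmn}
Y.~Bartal, N.~Linial, M.~Mendel and A.~Naor.
Some low distortion metric Ramsey problems.
\emph{Discrete Comput. Geom.} 33 (2005), 27--41. arXiv:math/0406358.

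\bibitem{bfm}
J.~Bourgain, T.~Figiel and V.~Milman.
On Hilbertian subsets of finite metric spaces.
\emph{Israel J. Math.} 55 (1986), 147--152.

\bibitem{bl}
H.~Brezis and E.~Lieb.
A relation between pointwise convergence of functions and convergence of
functionals.
\emph{Proc. Amer. Math. Soc.} 88 (1983), 486--490.

\bibitem{ck}
M.~Charikar and A.~Karagiozova.
A tight threshold for metric Ramsey phenomena.
\emph{Proc. 16th ACM--SIAM Symposium on Discrete Algorithms}, 2005.

\bibitem{erdos}
P.~Erd\H{o}s.
Some remarks on the theory of graphs.
\emph{Bull. Amer. Math. Soc.} 53 (1947), 292--294.

\bibitem{em}
P.~Erd\H{o}s and J.~W. Moon.
On sets of consistent arcs in a tournament.
\emph{Canad. Math. Bull.} 8 (1965), 269--271.

\bibitem{kp}
M.~I. Kadec and A.~Pe{\l}czy\'nski.
Bases, lacunary sequences and complemented subspaces in the spaces $L_p$.
\emph{Studia Math.} 21 (1962), 161--176.

\bibitem{no}
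A.~Naor and K.~Oleszkiewicz.
Moments of the distance between independent random vectors.
arXiv:1905.01274.

\end{thebibliography}

\end{document}
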